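\documentclass[letter,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,xcolor,url,hyperref}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\renewcommand{\figurename}{Algorithm}

\title{The Exponent of Parametric Min-Cuts Is Neither $t/2$ Nor $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the parametric global min-cuts of an $n$-vertex graph or constant-rank hypergraph with $t$ cost functions. The best known bounds, both proved by Karger in 2016, are $\Omega(n^{t/2})$ and $O(n^{t+1})$. We show that neither exponent grows at the correct rate.
\begin{enumerate}
\item There are graphs with $\Omega(n^{3t/4-O(t/\log t)})$ parametric min-cuts.
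\item Every constant-rank hypergraph has $\tilde O(n^{0.994t+2})$ parametric min-cuts, and a randomized algorithm lists them in time $n^{0.994t+O(1)}$. Hence, for large $t$, the largest possible number of parametric min-cuts is polynomially smaller than that of pareto-optimal cuts.
\item The optimal exponent is $(\theta+o(1))t$ for a constant $\theta\in[0.75,0.994]$ that is the same for graphs and for hypergraphs of every fixed rank.
\end{enumerate}
The lower bound turns walks on the spanning trees of a clique into a gadget that can be substituted into itself. The upper bound replaces the exhaustive search in Karger's random interleaving algorithm by a branching rule.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be an $n$-vertex hypergraph of rank at most $r$, meaning that no hyperedge has more than $r$ vertices. A \emph{cut} is the set $\delta(U)$ of hyperedges meeting both $U$ and $V\setminus U$, where $\emptyset\ne U\subsetneq V$. We are given non-negative cost functions $c_1,\dots,c_t$ on $E$. Positive multipliers $\mu_1,\dots,\mu_t$ combine them into $c_\mu:=\sum_i\mu_ic_i$, and a cut is a \emph{parametric min-cut} if it minimizes $c_\mu$ for some $\mu$. A cut is \emph{pareto-optimal} if no cut is at least as cheap under every $c_i$ and strictly cheaper under one. Every parametric min-cut is pareto-optimal. Throughout, $t$ and $r$ are constants, and hidden factors may depend on them.

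The number of parametric min-cuts is the multicriteria counterpart of the classical $\binom n2$ bound on min-cuts. It bounds the number of linear pieces of the min-cut value as a function of $\mu$. For a large number of criteria, there are two natural guesses about it, and we examine both.
\begin{enumerate}
\item Is it $n^{t/2+O(1)}$, like the number of vertices of a $t$-dimensional polytope with $n$ facets?
\item Is it $n^{t-O(1)}$, so that parametric min-cuts can be about as numerous as pareto-optimal cuts?
\end{enumerate}

\paragraph{Previous work.}
With one criterion, a connected graph has at most $\binom n2$ min-cuts \cite{DKL76,Kar93}. Kogan and Krauthgamer \cite{KK15} extended the random contraction proof to constant-rank hypergraphs. Mulmuley \cite{Mul99} gave a polynomial bound on the number of parametric min-cuts for two criteria, and Aissi, Mahjoub, McCormick, and Queyranne \cite{AMMQ15} gave one for every fixed $t$. The closest work to ours is that of Karger \cite{Kar16}. He introduced random interleaving to prove an upper bound of $O(n^{t+1})$, and he constructed graphs with $\Omega(n^{t/2})$ parametric min-cuts. To our knowledge, the coefficient of $t$ in neither exponent has been improved since.

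Beideman, Chandrasekaran, and Xu \cite{BCX20} adapted interleaving to show that constant-rank hypergraphs have $O(n^{3t-1})$ pareto-optimal cuts. They also exhibited graphs with $\Omega(n^t)$ of them. Their table of results records the gap between Karger's two bounds, which is our starting point. Recent work treats multicriteria optimization in hypergraphs of unbounded rank \cite{CCZ26} and in matroids \cite{CXZ26}, and does not narrow this gap.

\subsection{Our Contributions}

Both guesses are wrong. Our first result refutes the first one.

\begin{theorem}\label{thm:lower}
For every fixed $t\ge2$, there are $n$-vertex graphs with $t$ edge-cost functions that have
\[
\Omega\left(n^{\left(\frac34-\frac{3}{\ln t}\right)t}\right)
\]
parametric min-cuts, each of which is the unique min-cut for some choice of multipliers.
\end{theorem}

By uniqueness, this is also a lower bound on the number of linear pieces of the min-cut value. Our second result refutes the second guess.

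\begin{theorem}\label{thm:upper}
An $n$-vertex hypergraph of rank at most $r$ with $t$ hyperedge-cost functions has $O(n^{0.994t+2}\log^{2r}n)$ parametric min-cuts. For rational costs, a randomized algorithm lists them with high probability in time $n^{0.994t}$ times a polynomial in the input size whose degree is independent of $t$.
\end{theorem}

Together with the $\Omega(n^t)$ example of \cite{BCX20}, this separates the worst-case numbers of parametric min-cuts and pareto-optimal cuts by a factor of $n^{\Omega(t)}$ for large $t$. Finally, the problem has a single limiting exponent. Let $P_{t,r}(n)$ be the largest number of parametric min-cuts in a hypergraph with $t$ cost functions, rank at most $r$, and at most $n$ vertices.

\begin{theorem}\label{thm:limit}
There is a constant $\theta\in[0.75,0.994]$ such that, for every $r\ge2$,
\[
\lim_{t\to\infty}\ \frac1t\,\limsup_{n\to\infty}\frac{\log P_{t,r}(n)}{\log n}=\theta .
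\]
\end{theorem}

We do not determine $\theta$. Our results concern the growth of the exponent with $t$, and they improve on the known bounds only for large $t$: Theorem \ref{thm:upper} for $t\ge167$, and Theorem \ref{thm:lower} for $t>e^{12}$. We have chosen short proofs over better constants. Table \ref{tab:results} summarizes the bounds.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Problem} & \textbf{Lower bound (graphs)} & \textbf{Upper bound (constant rank)}\\
\hline
\# of Parametric Min-Cuts & {\color{gray}$\Omega(n^{t/2})$ \cite{Kar16}} & {\color{gray}$O(n^{t+1})$ \cite{Kar16}}\\
 & $\Omega(n^{3t/4-3t/\ln t})$ [Thm \ref{thm:lower}] & $\tilde O(n^{0.994t+2})$ [Thm \ref{thm:upper}]\\
\hline
\# of Pareto-Optimal Cuts & {\color{gray}$\Omega(n^{t})$ \cite{BCX20}} & {\color{gray}$O(n^{3t-1})$ \cite{BCX20}}\\
\hline
\end{tabular}
\caption{Earlier bounds are gray and new bounds are black.}
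\label{tab:results}
\end{table}

\subsection{Technical Overview}

Karger's argument orders the edges at random once for each criterion. Random contraction with respect to any $c_\mu$ then contracts a prefix of each of the $t$ orderings. So it suffices to count the partitions with few blocks that arise from such prefixes, and he bounds their number by $O(n^{t-1})$. Conversely, exponentially decreasing costs turn every such partition with two blocks into a parametric min-cut. All of our results are therefore about prefixes of $t$ edge orderings.

For the upper bound, observe that a count close to $n^t$ would force the $t$ prefix lengths to behave almost like independent random variables with total mean about $n$. But $n$ edges chosen in this way leave a typical vertex isolated with constant probability, whereas a partition with few blocks has few isolated vertices. We exploit this one vertex at a time, branching on the first ordering whose prefix touches the vertex. We analyze the branching with a potential function, in the style of measure and conquer \cite{FGK09}. The potential is the Chernoff bound on the number of vectors of prefix lengths with sum $n$. Each branching step discards a constant fraction of it, and this lets us raise it to a power below one.

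For the lower bound, we design a gadget with $t$ inputs and $t$ outputs, each output being a two-terminal network. Following Moore and Shannon \cite{MS56}, we amplify the gadget by substituting networks for edges. A gadget with $m$ edges per network and $D$ critical inputs then gives $n^{\log D/\log m}$ cuts. Our gadget encodes a walk on the spanning trees of a $k$-vertex multigraph with about $2k$ edges, where $t=2k$. A step inserts an edge, which can be chosen in about $k$ ways. It then deletes an edge from the cycle just created. Distances in a random tree are of order $\sqrt k$ \cite{MM70}, so there are about $\sqrt k$ choices for the deletion. Each step thus gains a factor of about $k^{3/2}$ and uses two criteria, which explains the constant $3/4$.

\paragraph{Organization.}
Section \ref{sec:upper} proves Theorem \ref{thm:upper}, Section \ref{sec:lower} proves Theorem \ref{thm:lower}, and Section \ref{sec:limit} proves Theorem \ref{thm:limit}.

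We assume that every hyperedge has positive cost under some criterion, since the others can be deleted. We also assume that $G$ is connected, since otherwise $\emptyset$ is the only parametric min-cut. The following notion is used in every section.

\begin{definition}
A \emph{prefix system} $\Pi=(V;\pi_1,\dots,\pi_t)$ consists of a finite set $V$ and $t$ finite sequences of pairs from $V$. For a vector $x$ of non-negative integers, $\Pi[x]$ is the graph on $V$ whose edges are the first $x_i$ pairs of $\pi_i$, for all $i\in[t]$. The partition of $V$ into the components of some $\Pi[x]$ is a \emph{prefix partition}. A prefix partition with exactly two blocks is a \emph{prefix cut}.
\end{definition}

To \emph{reduce} $\Pi$ is to delete every pair whose ends are already connected by earlier pairs of the same sequence, including loops. This does not change the set of prefix partitions. In a reduced system, each $\pi_i$ is a forest.

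We will need the two lemmas below, whose proofs are in the appendix. The second is a version of the contraction bound of \cite{Kar93,KK15}.

\begin{lemma}\label{lem:tails}
Let $0<z\le1$, and let $X$ take values in $\{0,\dots,m\}$ with $\Pr[X=x]$ proportional to $z^x$. Put $y_a:=\Pr[X\ge a]$. Then
\[
\sum_{a=1}^m\ln\frac1{1-y_a}\le2\,\E X\qquad\text{and}\qquad\sum_{a=1}^m\sqrt{y_a}\le2\,\E X+1 .
\]
\end{lemma}

\begin{lemma}\label{lem:survive}
Let $F$ be a min-cut of a connected $n$-vertex hypergraph with positive costs and rank at most $r$. While more than $2r$ vertices remain, contract a non-loop hyperedge chosen with probability proportional to its cost. With probability at least $n^{-2}$, no hyperedge of $F$ is contracted.
\end{lemma}

\section{Prefix Partitions and Parametric Min-Cuts}\label{sec:upper}

In Section \ref{sec:prefix} we enumerate the prefix partitions that have few blocks. In Section \ref{sec:enum} we deduce Theorem \ref{thm:upper}. We write $\gamma:=0.994$.

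\subsection{Finding Prefix Partitions}\label{sec:prefix}

Let $\Pi$ be a prefix system on $n$ vertices, and let $m_i$ be the length of $\pi_i$. Its \emph{potential} is
\[
\Phi(\Pi):=\min_{0<z\le1}\Phi(\Pi,z),\qquad\text{where}\qquad
\Phi(\Pi,z):=z^{-n}\prod_{i=1}^t\left(1+z+\dots+z^{m_i}\right).
\]
The minimum exists because $\Phi(\Pi,z)\to\infty$ as $z\to0$. We always have $\Phi(\Pi)\ge1$, and $\Phi$ does not increase when $n$ or some $m_i$ decreases.

Suppose that $\Pi$ is reduced, and let $v\in V$. Let $I(v)$ be the set of indices $i$ such that some pair of $\pi_i$ contains $v$, and let $a_i=a_i(v)$ be the position of the first such pair. To \emph{truncate} $\pi_i$ is to keep only its first $a_i-1$ pairs. We define the following subproblems.
\begin{itemize}
\item $\Pi^v_0$ is obtained by truncating $\pi_j$ for every $j\in I(v)$ and then deleting $v$.
\item For $i\in I(v)$, $\Pi^v_i$ is obtained by truncating $\pi_j$ for every $j\in I(v)$ with $j<i$, and then contracting the first $a_i$ pairs of $\pi_i$ and removing them from $\pi_i$. Since $\pi_i$ is a forest, $\Pi^v_i$ has $n-a_i$ vertices.
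\end{itemize}
We call $v$ \emph{good} if
\begin{equation}\label{eq:good}
a_i(v)>\frac{n}{200t}\ \text{ for all }i\in I(v),\qquad\text{and}\qquad\sum_{i\in I(v)}\Phi(\Pi^v_i)^\gamma\le\Phi(\Pi)^\gamma .
\end{equation}
Algorithm \ref{alg:prefix} branches on a good vertex. Theorem \ref{thm:prefix} states its guarantees.

\begin{figure}[ht]
\centering\small
\fbox{\begin{minipage}{0.85\textwidth}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\underline{\textsc{Prefix-Partitions}$(\Pi,q)$:}\\
\>\textbf{Input:} A prefix system $\Pi$ on $V$ and an integer $q\ge0$.\\[1ex]
\>If $q=0$: return $\emptyset$\\
\>If $|V|\le200t$: return all partitions of $V$ into at most $q$ blocks\\
\>Reduce $\Pi$ and find a good vertex $v$\\
\>$R\gets\{P\cup\{\{v\}\}: P\in\textsc{Prefix-Partitions}(\Pi^v_0,q-1)\}$\\
\>For each $i\in I(v)$:\\
\>\>Add each $P\in\textsc{Prefix-Partitions}(\Pi^v_i,q)$ to $R$, undoing the contractions\\
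\>Return $R$
\end{tabbing}
\end{minipage}}
\caption{\textsc{Prefix Partitions}}
\label{alg:prefix}
\end{figure}

\begin{theorem}\label{thm:prefix}
Fix $t$ and $q$. Given a prefix system on $n$ vertices, Algorithm \ref{alg:prefix} returns $O(n^{\gamma t}\log^qn)$ partitions into at most $q$ blocks. They include every prefix partition with at most $q$ blocks. The algorithm can be implemented to run in time $n^{\gamma t}$ times a polynomial in the input size whose degree is independent of $t$.
\end{theorem}

\begin{proof}
The key step is the following claim, which we prove afterwards.

\begin{claim}\label{claim:good}
If $\Pi$ is reduced and $n>200t$, then some vertex satisfies (\ref{eq:good}), even with $0.9997\,\Phi(\Pi)^\gamma$ in place of $\Phi(\Pi)^\gamma$.
\end{claim}

For correctness, suppose that $\Pi[x]$ has at most $q$ components. If $x_j<a_j$ for every $j\in I(v)$, then $v$ is isolated in $\Pi[x]$. The other components form a prefix partition of $\Pi^v_0$ with at most $q-1$ blocks. Otherwise, let $i$ be the least index in $I(v)$ with $x_i\ge a_i$. Then $\Pi[x]$ contains every pair contracted in forming $\Pi^v_i$, and uses no pair lost to truncation. So its components correspond to a prefix partition of $\Pi^v_i$. In both cases the partition is returned, by induction on $n$.

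Let $N(\Pi,q)$ be the number of leaves of the recursion tree. We show by induction on $n$ that
\begin{equation}\label{eq:leaves}
N(\Pi,q)\le\binom{d+q}{q}\Phi(\Pi)^\gamma\qquad\text{for every integer }d\ge200t\ln n .
\end{equation}
At a leaf, this follows from $\Phi\ge1$. Otherwise $d,q\ge1$, and we may assume that $\Pi$ is reduced. Each $\Pi^v_i$ with $i\in I(v)$ has at most $n(1-\frac1{200t})$ vertices, so the induction hypothesis applies to it with $d-1$. Also $\Phi(\Pi^v_0)\le\Phi(\Pi)$. By (\ref{eq:good}),
\[
N(\Pi,q)\le\binom{d+q-1}{q-1}\Phi(\Pi)^\gamma+\binom{d-1+q}{q}\sum_{i\in I(v)}\Phi(\Pi^v_i)^\gamma\le\binom{d+q}{q}\Phi(\Pi)^\gamma .
\]

A reduced system has $m_i\le n-1$, so $\Phi(\Pi)\le\Phi(\Pi,1)\le n^t$. Each leaf contributes $O(1)$ partitions. Taking $d=\lceil200t\ln n\rceil$ in (\ref{eq:leaves}) gives the bound on the output size.

Finally, $\ln\Phi(\Pi,z)$ is convex in $\ln z$, so potentials can be evaluated to any fixed relative precision in polynomial time. The slack in Claim \ref{claim:good} therefore lets us find a good vertex by trying all vertices. The recursion has depth at most $n$, which gives the running time.
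\end{proof}

\begin{proof}[Proof of Claim \ref{claim:good}]
Let $z$ attain the minimum in the definition of $\Phi(\Pi)$. Let $X_i$ take values in $\{0,\dots,m_i\}$ with $\Pr[X_i=x]$ proportional to $z^x$. The derivative of $\ln\Phi(\Pi,z)$ with respect to $\ln z$ is $\sum_i\E X_i-n$. At a minimizer over $(0,1]$ it is non-positive, so
\begin{equation}\label{eq:mean}
\sum_{i=1}^t\E X_i\le n .
\end{equation}

For a vertex $v$ and $i\in I(v)$, define
\[
y_i(v):=\Pr[X_i\ge a_i(v)],\qquad p_i(v):=y_i(v)\prod_{j\in I(v),\,j<i}\bigl(1-y_j(v)\bigr).
\]
Truncating $\pi_j$ multiplies $\Phi(\Pi,z)$ by $1-y_j(v)$. Contracting the first $a_i$ pairs of $\pi_i$ replaces $z^{-n}(1+\dots+z^{m_i})$ by $z^{-n}(z^{a_i}+\dots+z^{m_i})$, so it multiplies $\Phi(\Pi,z)$ by $y_i(v)$. Hence $\Phi(\Pi^v_i)\le p_i(v)\Phi(\Pi)$, and it suffices to bound $\sum_ip_i(v)^\gamma$. Put
\[
L(v):=\sum_{i\in I(v)}\ln\frac1{1-y_i(v)},\qquad S(v):=\sum_{i\in I(v)}\sqrt{y_i(v)} .
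\]
If $I(v)$ is empty for some $v$, then this vertex satisfies the claim. So assume that $S(v)>0$ for all $v$. We have $\sum_ip_i(v)=1-e^{-L(v)}\le\exp(-e^{-L(v)})$ and $\sum_i\sqrt{p_i(v)}\le S(v)$. Since $\gamma=0.988+0.012/2$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{i}p_i(v)^\gamma\le\Bigl(\sum_ip_i(v)\Bigr)^{0.988}\Bigl(\sum_i\sqrt{p_i(v)}\Bigr)^{0.012}\le\exp\left(0.012\ln S(v)-0.988\,e^{-L(v)}\right).
\end{equation}

We now average over $v$. A pair has two ends, so for each $i$ and $a$ at most two vertices have $a_i(v)=a$. Lemma \ref{lem:tails} and (\ref{eq:mean}) imply
\[
\sum_{v\in V}L(v)\le4n\qquad\text{and}\qquad\sum_{v\in V}S(v)\le4n+2t\le4.01n .
\]
Let $V'$ consist of the vertices that do not occur in the first $\lfloor n/(200t)\rfloor$ pairs of any sequence. These vertices satisfy the first condition of (\ref{eq:good}), and $|V'|\ge0.99n$. Over $V'$, the average of $L$ is at most $4.05$ and the average of $S$ is at most $4.06$. By Jensen's inequality, the average over $V'$ of the exponent in (\ref{eq:holder}) is at most
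\[
0.012\ln4.06-0.988\,e^{-4.05}<0.01682-0.01721=-0.00039 .
\]
Thus some $v\in V'$ has $\sum_ip_i(v)^\gamma\le e^{-0.00039}<0.9997$.
\end{proof}

\subsection{Enumerating Parametric Min-Cuts}\label{sec:enum}

We now combine Algorithm \ref{alg:prefix} with random interleaving. Given $G$, we build a random prefix system $\Pi_G$ as follows. For each $i\in[t]$ and each hyperedge $e$ with $c_i(e)>0$, draw an independent exponential random variable $\tau_i(e)$ of rate $c_i(e)$. Sort these hyperedges by increasing $\tau_i$, and replace each one by a path of pairs through its vertices. The resulting sequence is $\pi_i$. The next lemma is Karger's observation \cite{Kar16}.

\begin{lemma}\label{lem:interleave}
Let $F$ be a parametric min-cut of $G$. With probability at least $n^{-2}$, we have $F=\delta(U)$ for a union $U$ of blocks of some prefix partition of $\Pi_G$ with at most $2r$ blocks.
\end{lemma}

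\begin{proof}
Let $F=\delta(U)$ minimize $c_\mu$. Put $\tau(e):=\min_i\tau_i(e)/\mu_i$, where $i$ ranges over the criteria with $c_i(e)>0$. The variables $\tau(e)$ are independent and exponential, with rates $c_\mu(e)$. Contracting hyperedges in increasing order of $\tau$ until at most $2r$ vertices remain is therefore the process of Lemma \ref{lem:survive} for the costs $c_\mu$.

If the process stops at time $T$, it has contracted those $e$ with $\tau_i(e)\le\mu_iT$ for some $i$. So the final vertices form a prefix partition of $\Pi_G$. With probability at least $n^{-2}$, no hyperedge of $F$ has been contracted, and then $U$ is a union of blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Run Algorithm \ref{alg:prefix} on $(\Pi_G,2r)$. List $\delta(U)$ for every non-empty proper union $U$ of blocks of a returned partition. By Theorem \ref{thm:prefix}, the list always has $O(n^{\gamma t}\log^{2r}n)$ entries. By Lemma \ref{lem:interleave}, it contains each parametric min-cut with probability at least $n^{-2}$. Taking expectations proves the counting bound.

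After $O(n^2\log n)$ independent runs, every parametric min-cut has been listed with high probability. It remains to discard the other cuts. By scaling, $F$ is a parametric min-cut exactly when the linear system
\[
\mu_i\ge1\ \text{ for all }i\in[t],\qquad c_\mu(F)\le c_\mu(F')\ \text{ for all cuts }F'
\]
is feasible. A hypergraph min-cut computation is a separation oracle for this system. Hence the ellipsoid method decides feasibility in polynomial time \cite{GLS88}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. We begin by showing that it suffices to construct many prefix cuts.

\begin{lemma}\label{lem:realize}
Suppose that a prefix system with $t$ sequences and at most $n$ vertices has $D\ge2$ prefix cuts. Then some $n$-vertex graph with $t$ edge-cost functions has $D$ cuts, each of which is the unique min-cut for some choice of multipliers.
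\end{lemma}

\begin{proof}
We may assume that there are exactly $n$ vertices, by attaching new vertices with pairs placed at the start of $\pi_1$. Take the pairs of all sequences as edges, and let $R$ be an integer larger than their number. This graph is connected because $D\ge2$, so different bipartitions give different cuts.

Give the $a$th pair of $\pi_i$ the cost $R^{m_i-a}$ under $c_i$, and cost zero under the other criteria. Suppose that $\Pi[x]$ has exactly two components, where $0\le x_i\le m_i$, and set $\mu_i:=R^{x_i-m_i}$. Under $c_\mu$, every edge of $\Pi[x]$ costs at least $1$, and all other edges together cost less than $1$. So the cut between the two components costs less than $1$. Every other bipartition is crossed by an edge of $\Pi[x]$. Parallel edges can be merged by adding their costs.
\end{proof}

\subsection{Switching Systems}

A \emph{network} is a multigraph with two distinct terminals in which every edge has a label $(j,a)\in[t]\times\R$. We call $j$ the \emph{variable} of the edge and $a$ its \emph{threshold}. The edge is \emph{open} at $x\in\R^t$ if $x_j>a$. The network \emph{conducts} at $x$ if open edges connect the two terminals. It is \emph{clean} at $x$ if open edges connect every vertex to some terminal.

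\begin{definition}
A \emph{switching system} of size $m$ is a tuple $(N_1,\dots,N_t)$ of networks, each with at most $m$ edges. A point $x\in\R^t$ is a \emph{switching point} if there is a permutation $\sigma_x$ of $[t]$ with the following property. For all sufficiently small $u\in\R^t$ and all $i\in[t]$, the network $N_i$ is clean at $x+u$, and it conducts at $x+u$ if and only if $u_{\sigma_x(i)}>0$.
\end{definition}

For example, let $t=2$. Let $N_1$ have edges labelled $(1,0)$ and $(2,0)$ in series, and let $N_2$ have edges labelled $(1,1)$ and $(2,1)$ in parallel. Then $(0,1)$ and $(1,0)$ are switching points.

\begin{lemma}\label{lem:compose}
Suppose that there are switching systems of sizes $m$ and $m'$ with $D$ and $D'$ switching points, respectively. Then there is one of size $mm'$ with at least $DD'$ switching points.
\end{lemma}

\begin{proof}
Let the systems be $(N_i)$ and $(N'_i)$, and let $\varepsilon>0$ be small. In each $N'_\ell$, replace every edge labelled $(i,a)$ by a fresh copy of $N_i$ with all thresholds increased by $\varepsilon a$. The terminals of the copy are identified with the ends of the edge. The new system has size $mm'$.

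Let $x$ be a switching point of $(N_i)$ and $w$ a switching point of $(N'_i)$. Define $y$ by $y_{\sigma_x(i)}:=w_i$. We show that $x+\varepsilon y$ is a switching point of the new system.

Let $u$ be small compared with $\varepsilon$, and put $u'_i:=u_{\sigma_x(i)}/\varepsilon$. At the point $x+\varepsilon y+u$, the copy that replaces an edge labelled $(i,a)$ behaves as $N_i$ does at $x+\varepsilon(y-a\mathbf 1)+u$. For small $\varepsilon$, this copy is therefore clean, and it conducts exactly when $w_i+u'_i>a$. This is the condition for the replaced edge to be open at $w+u'$. Since $N'_\ell$ is clean at $w+u'$, the $\ell$th new network is clean. It conducts exactly when $u'_{\sigma_w(\ell)}>0$, that is, when $u_{\sigma_x(\sigma_w(\ell))}>0$. So $\sigma_x\circ\sigma_w$ is the required permutation.

There are finitely many pairs $(x,w)$, so one value of $\varepsilon$ works for all of them and makes the points $x+\varepsilon y$ distinct.
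\end{proof}

\begin{lemma}\label{lem:close}
A switching system of size $m$ with $D\ge1$ switching points yields a prefix system with $t$ sequences, at most $tm+2$ vertices, and at least $D$ prefix cuts.
\end{lemma}

\begin{proof}
Join the $t$ networks in parallel, identifying all first terminals and all second terminals. A clean network with at most $m$ edges has at most $m$ non-terminal vertices, which gives the vertex bound. Let $\pi_j$ list the edges with variable $j$ in increasing order of threshold. At any point of $\R^t$, the open edges form a prefix of each $\pi_j$.

At a switching point $x$, every network is clean and none conducts. So the open edges form exactly two components and define a prefix cut. Moreover, increasing any one coordinate of $x$ slightly makes the graph of open edges connected.

Suppose that distinct switching points $x$ and $x'$ define the same prefix cut, say with $x'_j>x_j$. No edge crossing this cut is open at $x$ or at $x'$. Each edge depends on one variable, so no crossing edge is open at the coordinatewise maximum of $x$ and $x'$. But this maximum dominates a point obtained from $x$ by slightly increasing $x_j$, and there the open edges form a connected graph. This is a contradiction.
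\end{proof}

\subsection{A Switching System from Walks on Spanning Trees}

By Lemmas \ref{lem:compose} and \ref{lem:close}, one system of size $m$ with $D$ switching points gives $\Omega(n^{\log D/\log m})$ prefix cuts. The example above has $D=m=t=2$, so its exponent is $t/2$. The next system does better.

\begin{theorem}\label{thm:gadget}
Let $k\ge2$ and $t=2k$. There is a switching system of size $t$ with at least $(k^{3/2}/63)^k$ switching points.
\end{theorem}

\begin{proof}
We work in the complete graph $K_k$. A \emph{walk} is a sequence
\[
T_0,\ (F_1,p_1),\ T_1,\ \dots,\ (F_k,p_k),\ T_k
\]
such that each $T_i$ is a spanning tree, each $F_i\subseteq T_{i-1}\cap T_i$ is a spanning forest with two components, and each $p_i$ is an unordered pair of vertices lying in different components of $F_i$. We postpone the proof of the following estimate.

\begin{claim}\label{claim:walks}
There are at least $k^{k-2}(k^{9/2}/23)^k$ walks.
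\end{claim}

Step $i$ of a walk deletes the edge of $T_{i-1}\setminus F_i$ and then inserts the edge of $T_i\setminus F_i$. We regard each inserted edge as a new object, even if it has the same ends as an earlier one. Name the edges of $T_0$ by $1,\dots,k-1$ in lexicographic order. Name the inserted edges by $k,\dots,2k-1$ in any of the $k!$ possible ways. We call the result a \emph{named walk}.

For a name $e$, let $b(e)$ be the step that inserts it, with $b(e)=0$ for the edges of $T_0$. Let $d(e)$ be the step that deletes it, with $d(e)=\infty$ if there is none. Then
\begin{equation}\label{eq:alive}
b(e)<d(e),\qquad F_i=\{e:b(e)<i<d(e)\},\qquad T_i=\{e:b(e)\le i<d(e)\}.
\end{equation}

The \emph{type} of a named walk consists of $T_0$, the ends of the edges named $k,\dots,2k-1$, the pairs $p_1,\dots,p_k$, and the set $Y:=\{e:d(e)<\infty\}$. There are at most $k^{k-2}\binom k2^{2k}4^k\le k^{k-2}k^{4k}$ types. By Claim \ref{claim:walks}, some type is shared by at least
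\[
k!\left(\frac{\sqrt k}{23}\right)^k\ge\left(\frac{k^{3/2}}{63}\right)^k
\]
named walks, where we used $k!\ge(k/e)^k$. Fix this type. By (\ref{eq:alive}), a named walk of this type is determined by $b$ and $d$.

We now build the system from the type alone. There is a variable $x_e$ for each of the $k$ inserted names, and a variable $y_e$ for each of the $k$ names in $Y$. Start with the multigraph formed by the $2k-1$ named edges. Replace each edge $e$ by a path consisting of one edge for each of the variables $x_e$ and $y_e$ that exists, and contract $e$ if neither exists. The resulting multigraph $H$ has $2k=t$ edges, one per variable.

For $i\in[k]$, the networks $N_i^+$ and $N_i^-$ are copies of $H$ whose terminals are the vertices of $p_i$. The terminals are distinct, because the contracted edges lie in every $F_i$. The thresholds are as follows.
\[
\begin{array}{c|cc}
 & \text{edges with a variable }x_e & \text{edges with a variable }y_e\\ \hline
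N_i^+ & -i & i+\frac12\\
N_i^- & -i+\frac12 & i
\end{array}
\]

To a named walk of the fixed type, associate the point with coordinates $x_e=-b(e)$ and $y_e=d(e)$. Different named walks give different points, so it remains to show that this is a switching point. Perturb each coordinate by less than $1/2$ in absolute value. In both $N_i^+$ and $N_i^-$, the edge of $x_e$ is open exactly when $b(e)<i$, and the edge of $y_e$ is open exactly when $d(e)>i$, with one exception in each network:
\begin{itemize}
\item in $N_i^+$, the edge of $x_e$ with $b(e)=i$ is open if the perturbation of $x_e$ is positive;
\item in $N_i^-$, the edge of $y_e$ with $d(e)=i$ is open if the perturbation of $y_e$ is positive.
\end{itemize}
By (\ref{eq:alive}), the named edges whose paths are entirely open form $F_i$ when the exceptional edge is closed. When it is open, they form $T_i$ in $N_i^+$ and $T_{i-1}$ in $N_i^-$. The forest $F_i$ has two components, and each contains one terminal. So every vertex of $K_k$ is connected to a terminal, and the network conducts exactly when its exceptional edge is open.

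The middle vertex of a two-edge path is also connected to a terminal. Indeed, if the edge of $x_e$ is closed, then $b(e)\ge i$, so $d(e)>i$ and the edge of $y_e$ is open. Thus all the networks are clean. Finally, each variable is exceptional in exactly one network, and this gives the required permutation.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:walks}]
For a spanning forest $F$ of $K_k$ with two components, let $s(F)$ be the product of their sizes. This is the number of pairs that $F$ separates, and also the number of spanning trees that contain $F$. Let $\chi_F$ be the indicator vector of the set of these trees. The matrix
\[
W:=\sum_Fs(F)\,\chi_F\chi_F^{\top}
\]
is positive semidefinite, and by Cayley's formula it has order $N:=k^{k-2}$. The number of walks is $\mathbf1^{\top}W^k\mathbf1$. Applying Jensen's inequality to the spectral decomposition of $W$ gives
\[
\mathbf1^{\top}W^k\mathbf1\ge N\left(\frac{\mathbf1^{\top}W\mathbf1}{N}\right)^k,
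\]
which is an easy case of the Blakley--Roy inequality \cite{BR65}.

It remains to bound $\mathbf1^{\top}W\mathbf1=\sum_Fs(F)^3$. For positive integers $a,b$ with $a+b=k$, we use the standard estimate $\binom kaa^ab^b\ge k^k\sqrt{k/(8ab)}$ \cite[Chapter 10, Lemma 7]{MS77}. Its right side is at least $k^k/\sqrt{2k}$. Applying Cayley's formula to each component, we obtain
\[
\sum_Fs(F)^3=\frac12\sum_{\substack{a+b=k\\a,b\ge1}}\binom kaa^{a-2}b^{b-2}(ab)^3\ge\frac{k^k}{2\sqrt{2k}}\sum_{\substack{a+b=k\\a,b\ge1}}ab=\frac{k^k}{2\sqrt{2k}}\cdot\frac{k^3-k}{6}\ge\frac{k^{k+5/2}}{16\sqrt2}.
\]
Since $16\sqrt2<23$, this is at least $Nk^{9/2}/23$.
\end{proof}

We can now derive Theorem \ref{thm:lower}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $t\le54$ the exponent is negative, so assume that $t\ge55$. First let $t=2k$ be even, and put $D:=(k^{3/2}/63)^k$. Since $\ln(63\cdot2^{3/2})<5.2$,
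\[
\frac{\ln D}{\ln t}\ge\left(\frac34-\frac{2.6}{\ln t}\right)t .
\]
Let $\ell:=\lfloor\log_t((n-2)/t)\rfloor$. Theorem \ref{thm:gadget} and repeated use of Lemma \ref{lem:compose} give a switching system of size $t^\ell$ with at least $D^\ell$ switching points. By Lemma \ref{lem:close}, there is a prefix system on at most $n$ vertices with at least $D^\ell=\Omega(n^{\ln D/\ln t})$ prefix cuts. Lemma \ref{lem:realize} turns it into the required graph.

For odd $t$, use the construction for $t-1$ and add an empty sequence. The function $x/\ln x$ increases for $x\ge3$, so the exponent is at least $\frac34t-\frac34-2.6t/\ln t$. This is at least $\frac34t-3t/\ln t$.
\end{proof}

\section{The Limiting Exponent}\label{sec:limit}

Let $M_t(n)$ be the largest number of prefix cuts in a prefix system with $t$ sequences and at most $n$ vertices. Put $\eta(t):=\limsup_{n\to\infty}\log M_t(n)/\log n$.

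\begin{proof}[Proof of Theorem \ref{thm:limit}]
We first show that, for $n\ge3$,
\begin{equation}\label{eq:sandwich}
M_t(n)\le P_{t,r}(n)\le n^{4r+2}M_t(n).
\end{equation}
The first inequality is Lemma \ref{lem:realize}. For the second, let $U$ be a non-empty proper union of blocks of a prefix partition with at most $2r$ blocks. By placing at most $2r-2$ suitable pairs at the start of $\pi_1$, we can make $\{U,V\setminus U\}$ a prefix cut. There are at most $n^{4r}$ ways to choose these pairs. So a prefix system has at most $n^{4r}M_t(n)$ such bipartitions, and Lemma \ref{lem:interleave} gives the inequality.

Next, take a prefix system with $M_t(n)$ prefix cuts, and fix a vertex $u$. Some vertex $v$ is separated from $u$ by at least $M_t(n)/n$ of these cuts. Take $\ell$ disjoint copies of the system, each with its own $t$ sequences. Identify all copies of $u$, and identify all copies of $v$. Choosing a prefix cut that separates $u$ from $v$ in each copy gives a prefix cut of the combined system. Hence $M_{\ell t}(\ell n)\ge(M_t(n)/n)^\ell$, and so $\eta(\ell t)\ge\ell(\eta(t)-1)$.

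Since $\eta$ is non-decreasing, it follows that $\liminf_{s\to\infty}\eta(s)/s\ge(\eta(t)-1)/t$ for every $t$. Therefore $\eta(t)/t$ converges to a limit $\theta$. By (\ref{eq:sandwich}), the limit in the theorem equals $\theta$ for every $r\ge2$. Theorems \ref{thm:lower} and \ref{thm:upper} give $0.75\le\theta\le0.994$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that the worst-case number of parametric min-cuts has exponent $(\theta+o(1))t$, with $\theta$ strictly between $1/2$ and $1$. Three questions remain.
(1) What is $\theta$? We do not expect either of our bounds to be exact. Claim \ref{claim:walks} tests the matrix $W$ only against the all-ones vector, and Claim \ref{claim:good} looks at only one vertex at a time.
(2) What is the exponent for small $t$, and what is the least $t$ for which there can be more than $n^{t/2+1}$ linear pieces?
(3) Does an upper bound of $n^{(1-\Omega(1))t+O(1)}$ hold for hypergraphs of unbounded rank? Our proof relies on Lemma \ref{lem:survive}, which needs bounded rank.

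\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:tails}}

\begin{proof}
The probabilities $\Pr[X=x]$ are non-increasing in $x$. So the law of $X$ is a mixture of the uniform distributions on $\{0,\dots,k\}$ for $0\le k\le m$. For the uniform distribution on $\{0,\dots,k\}$, the first sum equals
\[
\ln\frac{(k+1)^k}{k!}=\sum_{j=1}^kj\ln\left(1+\frac1j\right)\le k,
\]
and $k$ is twice the mean. Under mixing, the mean and each $y_a$ are linear, while $y\mapsto\ln\frac1{1-y}$ is convex. The first inequality follows.

Conditioned on $X\ge a$, the variable $X-a$ has the law of $X$ conditioned on $X\le m-a$. This law is stochastically dominated by that of $X$. Hence $y_{a+b}\le y_ay_b$ for all $a,b\ge0$, and in particular $\sqrt{y_a}\le y_{\lfloor a/2\rfloor}$. Summing over $a\ge1$ gives at most $y_0+2\sum_{b\ge1}y_b=1+2\,\E X$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:survive}}

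\begin{proof}
For $n\le2r$ nothing is contracted. We show by induction that, for all $n>r$, the probability is at least $(n-r)^{-2}$. This is clear for $n\le2r$, so let $n>2r$.

Let $c$ denote the costs and $E$ the set of non-loop hyperedges. Comparing $F$ with the $n$ single-vertex cuts gives
\[
n\,c(F)\le\sum_{e\in E}|e|\,c(e)\le r\,c(F)+\sum_{e\in E\setminus F}|e|\,c(e).
\]
Therefore
\begin{equation}\label{eq:total}
c(E)\le\sum_{e\in E\setminus F}c(e)\left(1+\frac{|e|}{n-r}\right).
\end{equation}
If a hyperedge $e\notin F$ is contracted, then $F$ remains a min-cut and $n-|e|+1>r$ vertices remain. By induction, $F$ then survives with probability at least
\[
\frac1{(n-r-|e|+1)^2}\ge\frac1{(n-r)^2}\left(1+\frac{2(|e|-1)}{n-r}\right)\ge\frac1{(n-r)^2}\left(1+\frac{|e|}{n-r}\right).
\]
Here we used $(1-y)^{-2}\ge1+2y$ for $0\le y<1$, and $|e|\ge2$. Multiplying by $c(e)/c(E)$, summing over $e\in E\setminus F$, and applying (\ref{eq:total}) completes the induction.
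\end{proof}

\end{document}
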